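\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,paralist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Result}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\A}[1]{\mathsf{A}_{#1}}
\newcommand{\D}[1]{\mathsf{D}_{#1}}
\newcommand{\E}[1]{\mathsf{E}_{#1}}
\newcommand{\Q}{\mathbb{Q}}
\parskip\medskipamount

\title{On Parapolar Spaces with a Single Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parapolar space is $k$-lacunary if no singular $k$-space is the intersection of two symplecta. De Schepper, Schillewaert, Van Maldeghem and Victoor classified such spaces and thereby characterized many Lie geometries. We show that their hypothesis need only be checked on one singular $k$-space. There are two exceptions, for $k=0$ and $k=1$, which involve thick symplecta of rank $2$ and $3$. A free construction shows that both exceptions occur.
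\end{abstract}

\section{Introduction}

\subsection{General context}
Parapolar spaces go back to Cooperstein \cite{Co}. They describe the Grassmannians of buildings in terms of points, lines and a family of convex polar subspaces, the \emph{symps}. In \cite{ELG}, a parapolar space is called \emph{$k$-lacunary} if its symps have rank at least $k+1$ and no two of them meet in a subspace of dimension exactly $k$. The main results of that paper classify the lacunary spaces that are strong, or locally connected of symplectic rank at least $3$. The list contains $\E{6,1}$, $\E{7,7}$ and the exceptional long root geometries.

\subsection{Informal description of the Main Results}
Call a singular subspace a \emph{gap} if it is not the intersection of two distinct symps. Lacunarity asks that every singular $k$-space be a gap. Main Result~\ref{main1} says that one gap suffices. For instance, in a locally connected parapolar space of symplectic rank at least $4$, a single gap of dimension $0$, $1$ or $2$ forces the whole space to come from a building. No finiteness or homogeneity is assumed.

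One would like this to hold without exception. Main Result~\ref{main2} shows that it does not: a point in a thick symp of rank $2$, or a line in a thick symp of rank $3$, can be a gap in a space that is not lacunary. These are the only exceptions.

\subsection{Connection with earlier work}
The closest work is \cite{ELG}, together with \cite{HM}, which treats $k=-1$. We use the classification in \cite{HM}, three local recognition lemmas of \cite{ELG}, and the induction on point-residuals employed there. The characterizations in \cite{CC,Haircut}, the extensions to infinite rank in \cite{JV}, and the recognition theorems in \cite{Graphs} all impose their conditions throughout the space. We know of no earlier version that starts from a single subspace.

Three further ideas are borrowed. Lemma~\ref{split} is an analogue of the product decomposition of near polygons \cite{BW}. The use of maximal singular subspaces in Subsection~\ref{diam2} follows \cite{Imbrex}. Section~\ref{exception} is modelled on the free construction of generalized polygons \cite{Tits}.

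\subsection{Structure of the paper}
\textbf{Section~\ref{results}} states the results and \textbf{Section~\ref{prelim}} collects definitions and known theorems. In \textbf{Section~\ref{local}} we recognize certain geometries from the neighbourhood of one point. \textbf{Section~\ref{zero}} treats gaps of dimension $0$, and \textbf{Section~\ref{higher}} completes the proof of Main Result~\ref{main1} by induction. \textbf{Section~\ref{exception}} proves Main Result~\ref{main2}.

\section{Main Results}\label{results}

Call a parapolar space \emph{admissible} if it is strong, or locally connected of symplectic rank at least $3$. These are the standing hypotheses of \cite{ELG}.

\begin{main}\label{main1}
Let $k\geq 0$ and let $\Omega$ be an admissible parapolar space of symplectic rank at least $k+2$. Suppose that one singular $k$-space $W$ is not the intersection of two symps. Then $\Omega$ is $k$-lacunary, except possibly in the following cases.
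\begin{compactenum}
\item[\em(E0)] $k=0$, the diameter of $\Omega$ is at least $3$, and $W$ lies in a thick symp of rank $2$.
\item[\em(E1)] $k=1$, the space $\Omega$ is not strong, and $W$ lies in a thick symp of rank $3$.
\end{compactenum}
\end{main}

We call $W$ \emph{exceptional} in cases (E0) and (E1). Combining this with the classification \cite[Main Results 2.1 and 2.2]{ELG} gives the following.

\begin{corollary}
Let $\Omega$ be admissible of symplectic rank at least $k+2$, with one non-exceptional gap of dimension $k\geq0$. If the symplectic rank is at least $3$, then $\Omega$ is one of:
\begin{compactenum}[$\bullet$]
\item $\A{5,3}$, or the line Grassmannian of a projective space of dimension at least $4$ or of a polar space of rank at least $4$;
\item a homomorphic image of a half spin geometry;
\item $\E{6,1}$, $\E{6,2}$, $\E{7,1}$, $\E{7,7}$, $\E{8,8}$, or a homomorphic image of $\E{n,1}$ with $n\geq 8$.
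\end{compactenum}
Otherwise $\Omega$ is the Cartesian product of a line with a linear space or a polar space, or an imbrex geometry as in case $\mathsf{(GQ)}$ of \emph{\cite[Main Result 2.2]{ELG}}.
\end{corollary}

Metasymplectic spaces and thick dual polar spaces of rank $3$ are absent because their gaps of dimension at most $1$ are exceptional.

\begin{corollary}
Let $\Omega$ be locally connected of symplectic rank at least $d\geq4$, and let $0\leq k\leq d-2$. Then either every singular $k$-space is the intersection of two symps, or none is.
\end{corollary}

\begin{main}\label{main2}
There is a locally connected parapolar space, with all symps of rank $3$, in which some lines are gaps and others are not. One of its point-residuals is a strong parapolar space, with all symps of rank $2$, in which some points are gaps and others are not. Hence neither \emph{(E0)} nor \emph{(E1)} can be omitted.
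\end{main}

The rank bound $k+2$ holds in every admissible $k$-lacunary space with $k\geq0$, by \cite[Corollary 2.3 and Lemma 7.1]{ELG}. It cannot be lowered to $k+1$, since in $\A{4,2}$ the non-maximal planes are gaps and the maximal planes are not. The spaces in Main Result~\ref{main2} are countably infinite. We do not know whether finite ones exist.

\section{Preliminaries}\label{prelim}

We follow the conventions of \cite[Section 3]{ELG}; see \cite[Chapter 13]{Shult} for background.

\subsection{Parapolar spaces}
We write $x\perp y$ if the points $x,y$ are equal or collinear, and $S^\perp$ for the set of points collinear with all of $S$. A \emph{neighbour} of $x$ is a point of $x^\perp\setminus\{x\}$. Two concurrent lines are \emph{coplanar} if their points are pairwise collinear. Polar spaces are non-degenerate, have finite rank $r\geq2$, and have at least three points per line. They are \emph{thick} if each singular $(r-2)$-space lies in at least three maximal ones. A \emph{grid} is a non-thick polar space of rank $2$.

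A \emph{parapolar space} is a connected point-line geometry $\Omega=(X,\mathcal L)$ with the following properties.
\begin{compactenum}[$\bullet$]
\item A point is collinear with none, one or all of the points of a line, and the first case occurs.
\item If non-collinear points $x,y$ have at least two common neighbours, then their convex closure is a polar space, the \emph{symp} $\xi(x,y)$.
\item Every line lies in a symp.
\end{compactenum}
It is \emph{strong} if non-collinear points with a common neighbour always lie in a symp. In that case two concurrent lines are coplanar or lie in a unique symp, which they are said to \emph{span}. It is \emph{locally connected} if, for every point, the lines through it form a connected graph under coplanarity. It has \emph{symplectic rank at least $d$} if all symps have rank at least $d$.

The following standard facts will be used, often without reference.

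\begin{fact}\label{basic}
In a parapolar space, distinct symps meet in a singular subspace, and $x^\perp\cap\xi$ is singular for every point $x$ outside a symp $\xi$. A singular subspace containing a line of a symp of rank at least $3$ is a projective space, and each of its planes lies in a symp of rank at least $3$.
\end{fact}

\begin{fact}\label{polar}
In a polar space, each $p^\perp$ is a maximal proper subspace, and no two such sets cover the space. If the rank is at least $3$ and $x\not\perp y$, then $x^\perp\cap y^\perp$ is connected. If the rank is $2$ and some point is on only two lines, then the space is a grid.
\end{fact}

\subsection{Point-residuals}
The points of the \emph{point-residual} $\Omega_p$ are the lines through $p$. Its lines are the pencils at $p$ in planes contained in symps. For a symp or singular subspace $T\ni p$, we write $T_p$ for the set of lines of $T$ through $p$.

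\begin{fact}[{\cite[Section 3.3]{ELG}, \cite[Theorem 13.4.1]{Shult}}]\label{res}
If $\Omega$ is admissible, then each connected component of $\Omega_p$ is a point, a polar space $\xi_p$, or a strong parapolar space. In the last case its symps are the sets $\xi_p$ contained in it, with $\xi$ a symp of rank at least $3$.
\end{fact}

\begin{lemma}\label{resstrong}
Let $\Omega$ be admissible and let $p$ lie in no symp of rank $2$. Then $\Omega_p$ is a strong parapolar space. It has diameter $2$ if $\Omega$ is strong.
\end{lemma}
\begin{proof}
If $\Omega$ is strong, two lines through $p$ are coplanar or span a symp of rank at least $3$, so $\Omega_p$ is connected of diameter $2$. Otherwise it is connected by hypothesis. It remains to exclude $p^\perp\subseteq\xi$ for a symp $\xi$. We show that this inclusion passes to each neighbour $q$ of $p$, which gives the contradiction $X=\xi$.

If $\Omega$ is strong and $x\perp q$, then $x\perp p$ or $\xi(p,x)=\xi$, so $x\in\xi$. Thus no point of a strong parapolar space has all its neighbours in one symp. If $\Omega$ is not strong, then all neighbours of the point $pq$ of $\Omega_q$ lie in $\xi_q$. By the previous sentence and Fact~\ref{res}, $\Omega_q=\xi_q$.
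\end{proof}

\subsection{Two known theorems}

\begin{theorem}[{\cite{HM}; see \cite[Table 1]{ELG}}]\label{minus}
A strong parapolar space in which any two symps meet has type $\A{1,1}\times\A{2,1}$, $\A{2,1}\times\A{2,1}$, $\A{4,2}$, $\A{5,2}$ or $\E{6,1}$. In particular, it has diameter $2$ and no point lies in all symps.
\end{theorem}

\begin{theorem}[{\cite[Lemmas 5.1, 5.3 and 5.4]{ELG}}]\label{recog}
A locally connected parapolar space whose point-residuals all have type $\A{1,1}\times\A{n,1}$ with $n\geq2$, all have type $\A{4,2}$, or all have type $\D{5,5}$, has type $\A{n+2,2}$, $\D{5,5}$ or $\E{6,1}$, respectively.
\end{theorem}

The skew field does not vary from point to point here, since collinear points lie in a common singular $3$-space.

\section{Local recognition from one point}\label{local}

\begin{lemma}\label{product}
Let $\Omega$ be strong. Suppose that $w^\perp=M_1\cup M_2$, where $M_1,M_2$ are projective singular subspaces of positive dimension meeting in $\{w\}$, and no line of $M_1$ through $w$ is coplanar with a line of $M_2$ through $w$. Then $\Omega\cong M_1\times M_2$.
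\end{lemma}
\begin{proof}
Every symp through $w$ is a grid with one line in each $M_i$. For $a\in M_1\setminus\{w\}$ and $b\in M_2\setminus\{w\}$, let $(a,b)$ be their second common neighbour. Its only neighbours in $w^\perp$ are $a$ and $b$. Put $(a,w)=a$ and $(w,b)=b$. By strongness, $a^\perp=M_1\cup(\{a\}\times M_2)$, and similarly for $b$.

Call a line \emph{diagonal} if it joins points $y=(a,b)$ and $z=(a',b')$ outside $w^\perp$ with $a\neq a'$ and $b\neq b'$. Suppose that $D=yz$ is such a line. Put $A=aa'$, $B=bb'$, $\eta=\xi(a,z)$ and $\theta=\xi(b,z)$. Then $A\cup D\subseteq\eta$ and $B\cup D\subseteq\theta$. A grid through $w$ contains no diagonal line, so $w\notin\eta\cup\theta$. By convexity, $\eta$ misses $M_2$ and $\theta$ misses $M_1$. Both symps have rank $2$, because $A^\perp=M_1$ and $B^\perp=M_2$ are singular. Hence $\eta\cap\theta=D$. Collinearity in $\eta$ and $\theta$ shows that $D$ is the graph of a bijection $A\to B$.

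\textbf{Claim.} \emph{There is a point $a^*\in A\setminus\{a\}$ with $\{a^*\}\times B\subseteq\theta$.}

Let $(a_1,b)$ be a third point on the line $by$, and let $(a_1',b')$ be its neighbour on the line $b'z$ of $\theta$. Then $a_1\in wa\setminus\{w,a\}$ and $a_1'\in wa'\setminus\{w,a'\}$. These two points of $\theta$ span a diagonal line $D_1$ disjoint from $D$, which is the graph of a bijection $a_1a_1'\to B$. The lines $A$ and $a_1a_1'$ lie in the projective plane $\langle w,A\rangle$, so they meet in a point $a^*\neq a$. Now $a^*\notin\theta$ is collinear with a point of $D$ and a point of $D_1$, hence with a line of $\theta$. That line is disjoint from $B$, so it equals $\{a^*\}\times B$. The claim follows.

Apply the claim again, with $y$ replaced by the point of $D$ over $a^*$. We obtain $a^{**}\in A\setminus\{a^*\}$ with $\{a^{**}\}\times B\subseteq\theta$. By symmetry, $A\times\{b^*\}\subseteq\eta$ for some $b^*\in B$. Then $(a^*,b^*)$ and $(a^{**},b^*)$ both lie on $D$, which is impossible. So there are no diagonal lines.

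Let $y=(a,b)\notin w^\perp$ and $b'\in M_2\setminus\{w,b\}$. The symp $\xi(y,b')$ contains a common neighbour of $y$ and $b'$ outside $M_2$, and this must be $(a,b')$. The line joining it to $y$ is $\{a\}\times bb'$. So $\{a\}\times M_2$ is a singular subspace isomorphic to $M_2$, and $a$ satisfies the same hypothesis as $w$. With $a$ as base point, we see that each neighbour of $y$ outside $\{a\}\times M_2$ is collinear with a point of $M_1$, and so lies in $M_1\times M_2$. By symmetry and connectivity, $\Omega=M_1\times M_2$.
\end{proof}

\begin{lemma}\label{split}
Let $\Omega$ be strong. Let $B$ be a singular subspace containing a line, or a symp that is not thick of rank $2$. If some point of $B$ is on exactly one line $K\not\subseteq B$, then $\Omega\cong K\times B$.
\end{lemma}
\begin{proof}
Suppose that $b\in B$ is on exactly one line $K_b\not\subseteq B$. No other line is coplanar with $K_b$: a line joining a point of $K_b\setminus\{b\}$ to a point of $K_b^\perp\setminus K_b$ would have two points in $B$. Let $b'\in B$ be a neighbour of $b$. The symp $G$ spanned by $K_b$ and $bb'$ has rank $2$ and meets $B$ in $bb'$, so it is a grid. A neighbour $x\notin B$ of $b'$ is not collinear with $b$, and $\xi(x,b)$ contains $K_b$, so $x\in G$. Hence $b'$ too is on exactly one line $K_{b'}\not\subseteq B$. By connectivity this holds for all points of $B$.

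Every other line meeting $K_b$ spans one of these grids with it. So the lines $K_b$ partition $X$, and all remaining lines are transversals in the grids. For neighbours $b,b'\in B$, collinearity is a bijection $K_b\to K_{b'}$. It suffices to show that these bijections compose to the identity along every closed path of $B$. Such paths decompose into triangles and quadrangles, since $B$ is a linear or polar space.

For three points on a line, use the grid. Let $b,b',b''$ be a proper triangle, lifted to a path $a,a',a'',\tilde a$ with $a,\tilde a\in K_b$. If $a\neq\tilde a$, then $\xi(a,a'')$ contains $K_b$ and $a'$. It is then the grid on $K_b$ and $K_{b'}$, which does not contain $a''$. So $a=\tilde a$.

Let $b,b_1,b',b_2$ be a quadrangle with $b\not\perp b'$. If $B$ has rank at least $3$, it decomposes into triangles by Fact~\ref{polar}. If $B$ is a grid, lift $b,b_1,b'$ to $a,a_1,a'$. By strongness, $a$ and $a'$ have a second common neighbour. It can only lie on $K_{b_2}$, so the lift closes.
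\end{proof}

\begin{lemma}\label{types}
Let $\Omega$ be admissible and let $w$ lie in no symp of rank $2$. Suppose that $\Omega_w$ has one of the types
\[\A{1,1}\times\A{2,1},\quad \A{1,1}\times\A{3,1},\quad \A{2,1}\times\A{2,1},\quad \A{4,2},\quad\A{5,2},\quad\D{5,5},\quad\E{6,1}.\]
Then $\Omega$ has no symp of rank $2$, and all its point-residuals have that type.
\end{lemma}
\begin{proof}
We use induction on the symplectic rank of $\Omega_w$. Let $K=wv$ be a line. We first note that $\Omega_v$ is connected. If $\Omega$ is strong, this holds because every line through $v$ is coplanar with $K$ or lies with $K$ in a symp of rank at least $3$; otherwise it holds by hypothesis. As $K$ lies in several symps, $\Omega_v$ is a strong parapolar space. The point $K$ has the same local structure in $\Omega_v$ as in $\Omega_w$, namely that of the planes, singular subspaces and symps of $\Omega$ through $K$.

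If $\Omega_w$ is a product, then Lemma~\ref{product} shows that $\Omega_v$ has the same type. In the remaining four cases, $K$ lies in no rank $2$ symp of $\Omega_v$, and its residual has type $\A{1,1}\times\A{2,1}$, $\A{1,1}\times\A{3,1}$, $\A{4,2}$ or $\D{5,5}$, respectively. By induction the same holds for every point of $\Omega_v$. By Theorem~\ref{recog}, $\Omega_v$ has the type of $\Omega_w$.

All listed types have diameter $2$. So any two lines through $v$ are coplanar or lie in a symp of rank at least $3$, and no symp of rank $2$ contains $v$. Connectivity finishes the proof.
\end{proof}

\section{Gaps of dimension 0}\label{zero}

In this section $\Omega$ is admissible and $w$ is a point that is a gap. Thus any two symps through $w$ share a line through $w$.

\subsection{A basic property}

\begin{lemma}\label{mixed}
Suppose that $w$ lies in a symp of rank $2$ and in a symp $\zeta$ of rank at least $3$. Then all other symps through $w$ have rank $2$, and no line through $w$ outside $\zeta$ is coplanar with a line of $\zeta$ through $w$.
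\end{lemma}
\begin{proof}
Let $C$ be the component of $\Omega_w$ containing $\zeta_w$. It contains $\xi_w$ for every symp $\xi\ni w$ of rank at least $3$. By Fact~\ref{basic}, it suffices to show that $C=\zeta_w$. If not, then Theorem~\ref{minus} applies to $C$. A symp of rank $2$ through $w$ shares a line with each of those symps $\xi$, so it contains two lines belonging to $C$. Since $C$ has diameter $2$, these lines are coplanar or lie in a symp of rank at least $3$, a contradiction.
\end{proof}

\subsection{No thick symp of rank 2 through the gap}

\begin{prop}\label{nothick}
If $w$ lies in no thick symp of rank $2$, then $\Omega$ is $0$-lacunary and has no thick symp of rank $2$.
\end{prop}
\begin{proof}
If $w$ lies in no symp of rank $2$, then $\Omega_w$ is as in Theorem~\ref{minus}, by Lemma~\ref{resstrong}. By Lemma~\ref{types} so are all point-residuals, and we are done. So assume that $w$ lies in a grid. Then $\Omega$ is strong. It suffices to verify the hypothesis of Lemma~\ref{split}, because the product $K\times B$ has the required properties.

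Suppose that $w$ lies in a symp $\zeta$ of rank at least $3$. Let $K,K'$ be distinct lines of $\zeta$ through $w$. If $L,L'$ were distinct lines through $w$ outside $\zeta$, then by Lemma~\ref{mixed} the pairs $L,K$ and $L',K'$ would span grids meeting only in $w$. So exactly one line through $w$ is not in $\zeta$, and we take $B=\zeta$.

Otherwise all symps through $w$ are grids. They are the edges of a graph on the lines through $w$. This graph has no isolated vertex and any two edges meet, so it is a star or a triangle. For a star, the leaves are pairwise coplanar and their union is a singular subspace $B$. For a triangle, let $B$ be one of the three grids.
\end{proof}

\subsection{Diameter 2}\label{diam2}

\begin{prop}\label{two}
If $\Omega$ is strong of diameter $2$, then $\Omega$ is $0$-lacunary.
\end{prop}
\begin{proof}
By Proposition~\ref{nothick} we may assume that $w$ lies in a symp of rank $2$. We shall use the following observation about a symp $\xi$ of rank $2$.
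\begin{compactenum}
\item[$(*)$] If every point outside $\xi$ is collinear with a line of $\xi$, then every symp $\theta$ meeting $\xi$ shares a line with it.
\end{compactenum}
Indeed, let $\theta\neq\xi$, let $c\in\theta\cap\xi$, and choose $x\in\theta\setminus c^\perp$. The line $x^\perp\cap\xi$ contains a neighbour of $c$, which lies in $\xi(c,x)=\theta$.

\textbf{Claim 1.} \emph{If $\xi\ni w$ has rank $2$, then every point $x\notin\xi$ is collinear with a line of $\xi$.}

The point $x$ has a neighbour in $\xi\cap w^\perp$, since either $x\perp w$ or $\xi(w,x)$ meets $\xi$ in a line through $w$. Call $x$ \emph{bad} if $x^\perp\cap\xi$ is a single point $u(x)$. Then $u(x)\perp w$.

Let $x$ be bad and put $u=u(x)$. Choose $y\in\xi$ collinear with neither $u$ nor $w$, and put $\theta=\xi(x,y)$. Then $\theta\cap\xi=\{y\}$, for otherwise $x$ would have a neighbour on a line of $\xi$ through $y$. Let $x_1,x_2$ be non-collinear common neighbours of $x$ and $y$. They are not bad, since $y\not\perp w$, so $x_i^\perp\cap\xi$ is a line $R_i$ through $y$. We have $R_1\neq R_2$, since $x_1^\perp\cap x_2^\perp\subseteq\theta$. Let $y_i$ be the neighbour of $u$ on $R_i$.

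The symp $\xi(x,y_1)$ contains the lines $xx_1$ and $uy_1$. A third point $x'$ of $xx_1$ is therefore collinear with a point $u'$ of $uy_1$, and $u'\neq u$ because $u\not\perp x_1$. Since $x'\not\perp y$, every common neighbour of $x'$ and $y$ lies in $\theta$, and hence not in $\xi$. So $x'$ is bad, with $u(x')=u'$. Now $w$ is collinear with two points of the line $uy_1$, so it lies on that line. Likewise $w\in uy_2$. These two lines are distinct, so $u=w$. Thus $u(x)=w$ for every bad point $x$, which contradicts $u(x')\neq u(x)$.

\textbf{Claim 2.} \emph{All symps have rank $2$.}

Suppose that $\zeta\ni w$ has rank at least $3$, and let $\xi\ni w$ have rank $2$. Choose a neighbour $x\in\zeta$ of $w$ that is not collinear with the whole line $\xi\cap\zeta$. By Claim~1, $wx$ is coplanar with another line of $\xi$ through $w$, contrary to Lemma~\ref{mixed}. So all symps through $w$ have rank $2$.

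Let $\theta$ be a symp not containing $w$. For each $y\in\theta\setminus w^\perp$, the symp $\xi(w,y)$ shares a line with $\theta$ by $(*)$, so $w$ and $y$ have a common neighbour $c\in\theta$. Repeating this with a point of $\theta\setminus c^\perp$, we see that $w$ is collinear with a line of $\theta$. By Fact~\ref{basic}, $\theta$ has rank $2$.

It follows that $L^\perp$ is the unique maximal singular subspace containing a given line $L$. For a subspace $T$, let $N(T)$ be the set of points collinear with at least one point of $T$. If $T$ is singular, then $N(T)$ is a subspace. Indeed, let $y,y'$ be neighbours with $y\perp x\in T$ and $y'\perp x'\in T$. Either $yy'\subseteq x'^\perp$, or $\xi(y,x')$ contains both lines $yy'$ and $xx'$.

\textbf{Claim 3.} \emph{Let $T$ be a symp or a maximal singular subspace. If $N(T)$ is a subspace, then $N(T)=X$.}

Every symp $\xi\ni w$ that meets $T$ shares a line with it. For a symp $T$ this is $(*)$. For singular $T\not\subseteq\xi$, take $c\in T\cap\xi$ and $x\in T\setminus\xi$. The line $x^\perp\cap\xi$ lies in $(cx)^\perp=T$.

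The symps through $w$ cover $X$, so the claim is clear if $w\in T$. Otherwise choose $x\in T\setminus w^\perp$. The symp $\xi(w,x)$ shares a line with $T$, so $w$ has a neighbour $a\in T$. If $b\perp w$, then either $b\perp a$, or $\xi(a,b)$ contains $w$ and shares a line with $T$. Hence $w^\perp\subseteq N(T)$. Each symp $\xi\ni w$ contains $x$ or a line collinear with $x$, so it contains a point of $N(T)\setminus w^\perp$. By Fact~\ref{polar}, $\xi\subseteq N(T)$. This proves the claim.

Now let $\theta$ be any symp, and let $M$ be a maximal singular subspace containing a point $c\in\theta$. By Claim~3, a point of $\theta\setminus c^\perp$ has a neighbour in $M$, and this neighbour lies in $\theta$. So $M\cap\theta$ is a line. Consequently every point of $N(\theta)$ is collinear with a line of $\theta$. Given neighbours $x,x'\in N(\theta)$, we can therefore choose $c\perp x$ and $c'\perp x'$ in $\theta$ with $c\perp c'$. Then $xx'\subseteq N(\langle c,c'\rangle)\subseteq N(\theta)$. So $N(\theta)$ is a subspace, and $N(\theta)=X$ by Claim~3. Now $(*)$ applies to every symp.
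\end{proof}

\section{Gaps of dimension at least 1}\label{higher}

\begin{proof}[Proof of Main Result~\ref{main1}]
We use induction on $k$. The case $k=0$ follows from Propositions~\ref{nothick} and~\ref{two}, since an admissible space with a symp of rank $2$ is strong.

Let $k\geq1$, let $W$ be a non-exceptional gap of dimension $k$, and let $p\in W$. By Lemma~\ref{resstrong}, $\Omega_p$ is a strong parapolar space of symplectic rank at least $k+1$. In it, $W_p$ is a gap of dimension $k-1$. We claim that every singular $k$-space through $p$ is a non-exceptional gap.

If $k\geq2$, then $W_p$ is not exceptional, because $\Omega_p$ is strong. The claim follows by induction. If $k=1$ and $\Omega$ is strong, then $\Omega_p$ has diameter $2$ and Proposition~\ref{two} applies. If $k=1$ and $\Omega$ is not strong, then $W_p$ lies in no thick symp of rank $2$. By Proposition~\ref{nothick}, all lines through $p$ are gaps and no thick symp of rank $3$ contains $p$. This proves the claim.

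Every line through $p$ lies in a singular $k$-space. So every neighbour of $p$ lies in a non-exceptional gap of dimension $k$. By connectivity, all singular $k$-spaces are gaps.
\end{proof}

\section{The exceptional cases}\label{exception}

We construct a space by gluing polar spaces along planes, one at a time, while keeping a fixed line $W$ a gap.

\subsection{Gluing polar spaces}
A \emph{piece} is a copy of the symplectic polar space of rank $3$ over $\Q$, which is thick, or of the Klein quadric over $\Q$, which is not. Since $\Q$ has no non-trivial automorphism, collineations between planes preserve cross-ratios. If two planes $\alpha,\beta$ of a piece meet in just a point $p$, then coplanarity is a projectivity $\alpha_p\to\beta_p$.

A \emph{patch} is a union of finitely many pieces, with the lines and planes of these pieces, such that:
\begin{compactenum}
\item[(P1)] two pieces meet in a common singular subspace, on which they induce the same lines and cross-ratios;
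\item[(P2)] a piece contains all common neighbours of any two of its non-collinear points;
\item[(P3)] every set of pairwise collinear points, and every induced quadrangle of the collinearity graph, lies in a piece.
\end{compactenum}
In a patch, a point collinear with two points of a line is collinear with the whole line. The neighbours in a piece of a point outside it form at most a line. The common neighbours of two points that lie in no common piece also form at most a line. This gives the following.
\begin{compactenum}
\item[$(**)$] Let the planes $\alpha,\beta$ meet in a line $N$ and lie in no common piece. Then no piece, and no set $v^\perp$ with $v\notin\alpha\cup\beta$, meets both $\alpha\setminus N$ and $\beta\setminus N$.
\end{compactenum}
Indeed, points $x\in\alpha\setminus N$ and $x'\in\beta\setminus N$ are not collinear, by (P3). They lie in no common piece, by (P2). So $x^\perp\cap x'^\perp=N$.

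Let $S$ be a union of planes of a patch $P$, called \emph{faces}. We \emph{glue} a further piece $\xi$ along $S$ by identifying $S$ with a subset of $\xi$, through an injection that is a collineation on each face. A pair of points of $S$ is \emph{new} if it is collinear in $\xi$ but not in $P$.

\begin{lemma}\label{glue}
The union $P\cup\xi$ is a patch, provided that the following hold in $P$.
\begin{compactenum}
\item[\em(G1)] For each piece $\eta$, the set $\eta\cap S$ lies in a face.
\item[\em(G2)] For each point $v\notin S$, the set $v^\perp\cap S$ lies in a face.
\item[\em(G3)] No new pair $z,b$ is joined by a path $z\perp y\perp c\perp b$ with $y,c\notin S$.
\end{compactenum}
\end{lemma}
\begin{proof}
Condition (G1) gives (P1), and (G2) gives (P2) for $\xi$. Suppose that non-collinear points $x,y$ of an old piece $\eta$ acquire a common neighbour $z\notin\eta$, say with $x,z\in\xi$. Then $y\notin S$ by (G1), so $z\in S$ and the pair $z,x$ is new. By (G1), $x$ and $y$ have a common neighbour $c\in\eta\setminus S$. The path $z,y,c,x$ violates (G3).

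For (P3), consider a clique or induced quadrangle containing two points that are collinear in $\xi$ but not in $P$. A clique lies in $\xi$ by (G2). In a quadrangle, the other two vertices are not both outside $\xi$, by (G3). So three vertices lie in $\xi$, and by (P2) so does the fourth.
\end{proof}

\subsection{Preserving a gap}
Fix a line $W$ of a patch. The pieces containing $W$ are called \emph{main}, and $H$ denotes their union. A line is \emph{near} if it lies in $W^\perp$. The patch is \emph{good} if:
\begin{compactenum}
\item[(I1)] the main pieces are exactly the thick pieces, and any two of them share a plane;
\item[(I2)] any two collinear points of $H$ lie in a common main piece;
\item[(I3)] if a non-main piece $\eta$ contains a near line $M$, then $\eta\cap H=\eta\cap M^\perp$.
\end{compactenum}
By (I1), a point of $H\setminus W^\perp$ lies in only one main piece. By (I2) and (I3), every plane through a near line lies in a main piece.

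Call a plane $\pi\supset W$ of a main piece \emph{free} if $\pi\setminus W$ meets no other piece. Each other piece rules out at most one such plane, so every main piece has a free plane.

\begin{lemma}\label{extend}
Let $\alpha,\beta$ be planes of a good patch that meet in a line $N$ and lie in no common piece. By gluing at most two pieces, one obtains a good patch in which $\alpha,\beta$ lie in a common piece.
\end{lemma}
\begin{proof}
Suppose first that $N=W$. Choose a free plane in each main piece containing neither $\alpha$ nor $\beta$. Glue a thick piece along these planes, $\alpha$ and $\beta$. No two faces lie in a common old piece, so $(**)$ gives (G1) and (G2). There are no new pairs, and the resulting patch is good.

Now let $N\neq W$. Neither plane contains $W$. For if $W\subset\alpha$, say, then $N$ is near, and a main piece through $\beta$ contains $\alpha$. Hence each of $\alpha,\beta$ contains at most one near line. Glue a non-thick piece $\theta$ along $\alpha\cup\beta$; again $(**)$ applies and there are no new pairs. The sets $H$ and $W^\perp$ do not change, and the patch is good except that (I3) may fail for $\theta$. It does not fail if $\theta$ has no near line, or if $N$ is near.

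So assume that $\alpha$ contains a near line $M\neq N$. Then $\alpha$ lies in a main piece $\zeta_0$. A point of $H\cap(\beta\setminus N)$ would be collinear with a point of $N\setminus W^\perp$. By (I2) it would lie in $\zeta_0$, giving $\beta\subset\zeta_0$. Hence $\theta\cap H=\alpha$, and $M$ is the only near line of $\theta$.

Put $p=W\cap M$ and $\pi=\langle W,M\rangle$, and let $\gamma\neq\alpha$ be the other plane of $\theta$ through $M$. Let $\zeta_j$ run through the main pieces not containing $\pi$, and choose a free plane $\pi_j$ in each. Since $\zeta_0\cap\zeta_j\subset W^\perp$, we have
\[\theta\cap\zeta_j=M\cap\zeta_j=\{p\}.\]
We glue a thick piece $\zeta$ along the union $S$ of $\pi$, $\gamma$ and all $\pi_j$.

Coplanarity in $\zeta$ gives projectivities $\varphi_j\colon\gamma_p\to(\pi_j)_p$ with $M\mapsto W$. The new pairs are the pairs $z\in\gamma\setminus M$, $b\in\pi_j\setminus W$ with $\varphi_j(pz)=pb$. We may alter the identification of each $\pi_j$ by a collineation with axis $W$. So the $\varphi_j$ can be prescribed arbitrarily, subject to $M\mapsto W$.

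Before this gluing, the points of $\gamma\setminus M$ lie only in $\theta$, and those of $\pi_j\setminus W$ only in $\zeta_j$. As $\theta\cap S=\gamma$ and $\zeta_j\cap S=\pi_j$, condition (G1) holds. No point outside $S$ has neighbours in both $\gamma\setminus M$ and $\pi_j\setminus W$, since it would lie in $\theta\cap\zeta_j$. Together with $(**)$, this gives (G2).

\textbf{Claim.} \emph{The $\varphi_j$ can be chosen so that \emph{(G3)} holds.}

Fix $j$ and consider a path $z\perp y\perp c\perp b$ with $z\in\gamma\setminus M$, $b\in\pi_j\setminus W$ and $y,c\notin S$. Then $y\in\theta$ and $c\in\zeta_j\setminus\theta$, so $y\in\alpha\cup\beta$. Since $z^\perp\cap\alpha=M$, we get $y\in\beta\setminus N$. Thus $y\notin H$ and $y^\perp\cap\zeta_0=N$.

Suppose that $p\notin N$. Put $m=M\cap N$ and choose $u\in W\cap c^\perp$. If $c\perp m$, then by (I2) the point $c$ lies in a second main piece. It is then collinear with $W$ and $m$, so $c\in\pi\subset S$, a contradiction. Also $y\not\perp u$. So $m,y,c,u$ is an induced quadrangle. It lies in a non-main piece $\eta\neq\theta$, which contains the near line $mu$. Now (I3) gives $c\perp m$ after all. Hence no such path exists in this case.

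So let $p\in N$. Then $y\perp p$, and $c\perp p$ by (P2) for $\zeta_j$. The points $p,y,c$ lie in a non-main piece $\eta\neq\theta$. Call the pair of lines $(pz,pb)$ \emph{forbidden by $\eta$}. We have
\[pz=y^\perp\cap\gamma,\qquad py=c^\perp\cap\theta,\qquad pc=y^\perp\cap\zeta_j,\qquad pb=c^\perp\cap\pi_j.\]
So if $\eta\cap\beta$ or $\eta\cap\zeta_j$ is only a line, then $\eta$ forbids just one pair.

Otherwise $\beta\subset\eta$ and $\beta'=\eta\cap\zeta_j$ is a plane. It contains a near line $M'$ through $p$. By (I3), $M'$ is coplanar with $N$, so $M'\subset\zeta_0$ by (I2). Hence $M'=N^\perp\cap\zeta_0\cap\zeta_j$, which depends only on $j$. The points of $\beta\setminus N$ are not collinear with all of $M'$, so $\eta$ is the only piece containing $\beta$ and $M'$. Thus there is at most one piece of this second kind. Consecutive planes in the sequence $\gamma,\beta,\beta',\pi_j$ meet only in $p$. Coplanarity in $\theta$, $\eta$ and $\zeta_j$ therefore gives a projectivity
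\[\psi_j\colon\ \gamma_p\to\beta_p\to\beta'_p\to(\pi_j)_p,\qquad M\mapsto N\mapsto M'\mapsto W.\]
The pairs forbidden by this piece have the form $(L,\psi_j(L))$ with $L\neq M$. If there is no such piece, let $\psi_j$ be any projectivity with $M\mapsto W$.

Take $\varphi_j=\tau\circ\psi_j$, where $\tau$ is a non-trivial translation of the affine line $(\pi_j)_p\setminus\{W\}\cong\Q$. This avoids all pairs $(L,\psi_j(L))$ with $L\neq M$. Each of the finitely many other forbidden pairs excludes at most one $\tau$. The claim follows.

By Lemma~\ref{glue} we obtain a patch. The piece $\zeta$ shares $\pi$ or some $\pi_j$ with each other main piece, so (I1) holds. The only old points added to $H$ are those of $\gamma\setminus M$, and their old neighbours in $H$ lie on $M$. So (I2) holds. No old point has entered $W^\perp$, we now have $\theta\cap H=\alpha\cup\gamma=\theta\cap M^\perp$, and the other non-main pieces miss $\gamma\setminus M$. So (I3) holds.
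\end{proof}

\subsection{Proof of Main Result~\ref{main2}}
Start with two thick pieces $\zeta_1,\zeta_2$ sharing a plane $\pi\supset W$. This is a good patch. Patches are countable, so we can apply Lemma~\ref{extend} repeatedly in such a way that every pair of planes meeting in a line eventually lies in a piece. Let $\Omega$ be the union of the resulting patches.

The pieces are convex subspaces of $\Omega$, by (P1) and (P2). Let $x,y$ be non-collinear points with two common neighbours. At some stage they lie in a piece, or they are both collinear with a line. In the latter case they lie in a piece at a later stage. A point outside a piece has at most a line of neighbours in it, so it is collinear with no point of some line of that piece. Hence $\Omega$ is a parapolar space whose symps are the pieces. It is locally connected, because each piece was glued along a union of planes.

By (I1), $W$ is a gap. Let $M\neq W$ be a line of $\pi$, and put $p=M\cap W$. Choose distinct planes $\alpha,\alpha'\subset\zeta_1$ and $\beta,\beta'\subset\zeta_2$ through $M$, all different from $\pi$. There are symps $\theta\supset\alpha\cup\beta$ and $\theta'\supset\alpha'\cup\beta'$. They are not main, since $\zeta_1$ is the only main piece containing $\alpha$ or $\alpha'$. So they are non-thick, and each has just two planes through $M$. Therefore $\theta\cap\theta'=M$, and $M$ is not a gap.

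Finally, $\Omega_p$ is a strong parapolar space by Lemma~\ref{resstrong}, and its symps have rank $2$. Its point $W$ is a gap and its point $M$ is not. \qed

\end{document}
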